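# Inverse scattering for quintic-type wave equations: local data, Lipschitz stability, and a single incoming wave

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider systems $\Box u=F(t,x,u)$ on $\mathbb R^{1+3}$, where $F$ is of quintic type, measurable in $(t,x)$ and locally Lipschitz in $u$. No sign or parity condition is imposed, and outgoing waves are observed only in an arbitrarily small set of directions. We show that the scattering operator on any nonempty open set of incoming waves determines $F$. For small data we give an explicit reconstruction formula and a two-sided Lipschitz stability estimate. When $F$ is time-independent and piecewise continuous, we show that one generic incoming wave determines $F$.

## 1. Introduction

### Setting

Write $y=(t,x)\in\mathbb R^{1+3}$, $\Box=\partial_t^2-\Delta$ and $\langle s\rangle=(1+|s|^2)^{1/2}$. We study
$$\Box u=F(y,u),\qquad u:\mathbb R^{1+3}\to\mathbb R^N .$$
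A measurable $F:\mathbb R^{1+3}\times\mathbb R^N\to\mathbb R^N$ is *admissible with constant $M$* if
$$F(y,0)=0,\qquad |F(y,a)-F(y,b)|\le M(|a|^4+|b|^4)|a-b|. \tag{1}$$
We abbreviate $F(y,u(y))$ to $F(u)$.

Let $H$ be the Hilbert space of $\mathbb R^N$-valued free waves with Cauchy data in $\dot H^1\times L^2$, normed by $\|\varphi\|^2=\int(|\nabla\varphi|^2+|\partial_t\varphi|^2)\,dx$. Let $Y=L^5_tL^{10}_x$. Let $E$ and $E^*$ be the retarded and advanced inverses of $\Box$, and put $K=E-E^*$.

Let $D_F$ be the set of $\varphi\in H$ for which $u=\varphi+EF(u)$ has a solution $u\in Y$. The *scattering operator* is
$$S_F\varphi=\varphi+KF(u),\qquad \varphi\in D_F .$$
Thus $u$ is asymptotic in energy to $\varphi$ as $t\to-\infty$, and to $S_F\varphi$ as $t\to+\infty$. The solution is unique, and $D_F$ is an open neighbourhood of $0$ (Lemma 5).

Each $\varphi\in H$ has a unique representation
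$$\varphi=\operatorname{Re}W[m],\qquad W[m](t,x)=\int e^{i(x\cdot\xi-t|\xi|)}m(\xi)\,d\xi ,$$
and $\|\varphi\|$ is a constant multiple of $\||\xi|m\|_{L^2}$. An *aperture* is a nonempty open set $\Omega\subset\mathbb S^2$. Let $P_\Omega$ be the orthogonal projection that restricts $m$ to $\{\xi/|\xi|\in\Omega\}$. It commutes with spacetime translations and dilations. Knowing $P_\Omega S_F\varphi$ means knowing the outgoing radiation field on $\mathbb R\times\Omega$.

### Known results

Sá Barreto, Uhlmann and Wang [SUW] proved that $S_F$, given on all of $H$, determines $F=-f(u)$. They take $N=1$ and assume that $f$ is smooth, odd, defocusing and comparable to $u^5$, with bounds on five derivatives and with $f^{(4)}(u)\ne0$ for $u\neq 0$. In their class $D_F=H$, by [BG].

To my knowledge, the best previous result for this problem is due to Hu, Killip and Vişan [HKV], who build on [KMV]:

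> If $N=1$ and $F$ is admissible and odd in $u$, then $S_F$, given on a ball centred at $0$, determines $F$ almost everywhere.

Their theorem uses all outgoing directions. Its proof deconvolves by Wiener's Tauberian theorem and gives no stability estimate.

There are related results in other settings.

- Sá Barreto and Stefanov [SS] explicitly recover smooth odd nonlinearities that are compactly supported in $x$.
- The papers [AILT, HSUZ] treat smooth nonlinearities on Lorentzian manifolds.
- Hölder or logarithmic stability for the coefficient of a pure power, in other data norms, is known for Schrödinger equations [CM] and for a one-dimensional wave equation [CMS].
- Sun [Sun] recovers $a(x)$ in a Schrödinger nonlinearity $a(x)|u|^2u$ from data near a nonzero state.

### New results

**Theorem 1 (any open set of data).** *Let $F_1,F_2$ be admissible, let $\Omega$ be an aperture, and let $U\subset D_{F_1}\cap D_{F_2}$ be nonempty and open. If $P_\Omega S_{F_1}=P_\Omega S_{F_2}$ on $U$, then $F_1(y,\cdot)=F_2(y,\cdot)$ for almost every $y$.*

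This contains the uniqueness theorems for the scattering operator in [SUW] and [HKV]. It removes oddness, allows systems, uses any aperture, and needs no small data.

For $g\in L^2(\mathbb R)$ and $r=|x|$, put $\mathcal R[g]=\frac1{2r}\int_{t-r}^{t+r}g(s)\,ds$. This is a radial scalar free wave with $\|\mathcal R[g]\|^2=2\pi\|g\|_2^2$. Define
$$\Phi=\mathcal R[1_{(0,1)}],\qquad \Psi=\mathcal R[\gamma],\qquad \gamma(s)=\frac{12}\pi\Big((2s-1)1_{(0,1)}(s)-s^{-4}1_{(1,\infty)}(s)\Big).$$
Call $y_0$ a *Lebesgue point* of $F$ if it is one for $F(\cdot,a)$ for every $a\in\mathbb Q^N$. Almost every point qualifies. Finally, put
$$\|F\|_*=\operatorname*{ess\,sup}_y\ \sup_{a\ne0}\frac{|F(y,a)|}{|a|^5},\qquad \sigma=\frac{|\Omega|}{4\pi}.$$

**Theorem 2 (reconstruction and stability).** *Let $\Omega$ be an aperture.*

*(a) Let $y_0$ be a Lebesgue point of an admissible $F$. Put $\Phi_\lambda=\Phi((\cdot-y_0)/\lambda)$ and $\Psi_\lambda=\Psi((\cdot-y_0)/\lambda)$. Then for all $a,e\in\mathbb R^N$,*
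$$e\cdot F(y_0,a)=\lim_{\lambda\downarrow0}\frac1{\sigma\lambda^{3}}\Big(P_\Omega\big[S_F(a\Phi_\lambda)-a\Phi_\lambda\big],\,e\Psi_\lambda\Big)_H .$$

*(b) There are constants $c,C>0$ and, for each $M$, a number $\eta(M)>0$ with the following property. If $F_1,F_2$ are admissible with constant $M$ and $0<\varepsilon\le\eta(M)$, then*
$$c\sqrt\sigma\,\|F_1-F_2\|_*\le\sup_{0<\|\varphi\|\le\varepsilon}\frac{\|P_\Omega(S_{F_1}\varphi-S_{F_2}\varphi)\|}{\|\varphi\|^5}\le C\|F_1-F_2\|_* .$$

The estimate is two-sided, so it is optimal in these norms.

Let $\mathcal C$ be the class of admissible $F=F(x,u)$ that are continuous on $O\times\mathbb R^N$ for some open set $O\subset\mathbb R^3$ of full measure. The set $O$ may depend on $F$. This class contains every admissible $F(u)$, and also $1_D(x)u^5$ when $\partial D$ has measure zero.

**Theorem 3 (one wave).** *There is a dense $G_\delta$ set $\mathcal G\subset H$ with the following property. Let $\varphi\in\mathcal G$, let $\Omega$ be any aperture, and let $F_1,F_2\in\mathcal C$ satisfy $\varphi\in D_{F_1}\cap D_{F_2}$. If*
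$$P_\Omega S_{F_1}\varphi=P_\Omega S_{F_2}\varphi,$$
*then $F_1(x,\cdot)=F_2(x,\cdot)$ for almost every $x$. For nonlinearities depending only on $u$, the same holds for a dense $G_\delta$ subset of the radial waves.*

The set $\mathcal G$ does not depend on the nonlinearities. In particular, one fixed radial wave, of arbitrarily small energy, distinguishes all the nonlinearities of [SUW] from one another.

Testing the Born approximation on concentrating waves is an idea I take from [KMV, HKV]. The use of interacting waves goes back to [KLU, SUW]. Moving a probe into the distant past appears in [Sun], and encoding many experiments in one input appears, for linear equations, in [HLO]. The main new ingredients are Proposition 8 and the exact identity of Lemma 10.

## 2. Forward estimates

Kirchhoff's formula reads
$$Eg(t,x)=\int_{-\infty}^t I_g(s)\,ds,\qquad I_g(s)=\frac1{4\pi(t-s)}\int_{|x'-x|=t-s}g(s,x')\,dS(x'). \tag{2}$$
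So $E$ preserves positivity. So does $E^*$, which is both its adjoint and its time reverse.

For $g\in L^1_tL^2_x$ and $\psi\in H$, Duhamel's formula gives
$$\|Kg\|\le\|g\|_{L^1L^2},\qquad (Kg,\psi)_H=\int g\cdot\partial_t\psi\,dy. \tag{3}$$

Let $X$ be the space of functions $u=\varphi+Eg$, with norm $\|u\|_X=\|\varphi\|+\|g\|_{L^1L^2}$. This norm bounds the energy norm of $u$ at every time. The Strichartz estimate [GV] states that $\|u\|_Y\le C_0\|u\|_X$. Since $u=(\varphi+Kg)+E^*g$, time reversal is bounded on $X$.

Call $u$ *regular* if $g\in C_c^\infty$ and $\varphi$ has $C_c^\infty$ Cauchy data. Regular functions are dense in $X$ and are $O(\langle t\rangle^{-1})$.

For every sphere $\Sigma\subset\mathbb R^3$,
$$\int_\Sigma|u(t)|^4\,dS\le4\|u(t)\|_6^3\|\nabla u(t)\|_2\le C\|u\|_X^4. \tag{4}$$
To see this, integrate the radial derivative of $|u|^4$ from $\Sigma$ to infinity, and use the Sobolev inequality.

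For $V\ge0$ write $T_Vw=E(Vw)$ and $\widetilde T_Vw=E^*(Vw)$.

**Lemma 4.** *Let $V\ge0$ and $\|V\|_{L^{5/4}L^{5/2}}\le L$. There is a norm on $Y$, monotone in $|w|$ and equivalent to the usual norm with constants depending only on $L$, in which $T_V$ has norm at most $1/2$. If $w,g\in Y$, $g\geq 0$ and $|w|\le g+T_V|w|$, then*
$$|w|\le\sum_{n\ge0}T_V^ng,\qquad \|w\|_{Y(-\infty,T)}\le C_L\|g\|_{Y(-\infty,T)}\quad(T\le\infty).$$

*Proof.* Split $\mathbb R$ into $O_L(1)$ consecutive intervals $I_j$, on each of which $V$ has norm at most $1/(4C_0)$. By Strichartz, Hölder and causality,
$$\|T_Vw\|_{Y(I_j)}\le\tfrac14\sum_{i\le j}\|w\|_{Y(I_i)}.$$
Hence the norm $\sum_j2^{-j}\|w\|_{Y(I_j)}$ has the required property. The other claims follow by iteration and causality. ∎

**Lemma 5.** *Let $F$ be admissible with constant $M$. The solution $u$ is unique, $D_F$ is open, and $\varphi\mapsto u$ is continuous from $D_F$ to $X$. There is $\eta(M)>0$ such that $\|\varphi\|\le\eta(M)$ implies $\varphi\in D_F$ and*
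$$\|u\|_Y\le C\|\varphi\|,\qquad \|S_F\varphi-\varphi-KF(\varphi)\|\le CM^2\|\varphi\|^9. \tag{5}$$

*Proof.* Any two solutions satisfy
$$|\tilde u-u|\le|\tilde\varphi-\varphi|+T_V|\tilde u-u|,\qquad V=M(|u|^4+|\tilde u|^4). \tag{6}$$
Uniqueness follows from Lemma 4.

Given a solution $u$, consider the map $w\mapsto\tilde\varphi-\varphi+E(F(u+w)-F(u))$. Its values at $w$ and $w'$ differ by at most
$$T_{16M|u|^4}|w-w'|+8M\,E\big((|w|^4+|w'|^4)|w-w'|\big).$$
In the norm that Lemma 4 provides for $16M|u|^4$, the map is therefore $3/4$-Lipschitz on a small ball about $0$. It preserves that ball when $\tilde\varphi$ is close to $\varphi$. This gives openness and continuity into $Y$, and hence into $X$ by (1).

The case $u=0$ gives the first bound in (5). It follows that $\|u-\varphi\|_Y\le CM\|\varphi\|^5$. The second bound then follows from (1) and (3). ∎

Let $\mathcal P$ be the dense subspace of $H$ consisting of the waves $\operatorname{Re}W[m]$ with $m\in C_c^\infty(\mathbb R^3\setminus0)$. For such $m$ we use three standard consequences of stationary phase on the sphere and integration by parts. In each, $L$ is arbitrary.

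- **(W1)** $|W[m](y)|\le C\langle y\rangle^{-1}\langle|t|-|x|\rangle^{-L}$.
- **(W2)** For $s\in\mathbb R$ and $\theta\in\mathbb S^2$, as $r\to\infty$,
$$r\,W[m]\big(\pm(r-s),\pm r\theta\big)\to\mp2\pi i\int_0^\infty e^{\pm is\rho}m(\rho\theta)\rho\,d\rho .$$
- **(W3)** If $|x-t\xi/|\xi||\ge c|y|$ for all $\xi\in\operatorname{supp}m$, then $|W[m](y)|\le C\langle y\rangle^{-L}$. The constant is uniform over those translates of a fixed $m$ that are supported in $|\xi|\ge1$.

We also use the following observation. Suppose $G(y,0)=0$, and $G(y,a)$ is measurable in $y$ and locally Lipschitz in $a$, uniformly in $y$. If $y_0$ is a Lebesgue point of $G$ and $h$ is bounded and measurable, then
$$G(y_0+\lambda y,h(y))\to G(y_0,h(y))\quad\text{in }L^1_{\rm loc}\text{ as }\lambda\downarrow0. \tag{7}$$
To prove this, approximate $h$ uniformly by functions with finitely many rational values.

## 3. Pointwise bounds near a large solution

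The first lemma uses Rauch's energy-flux argument [R].

**Lemma 6.** *For $0\le\alpha<1$ and $u\in X$, we have $E(|u|^4\langle t\rangle^{-\alpha})\le C_\alpha\|u\|_X^4\langle t\rangle^{-\alpha}$ almost everywhere.*

*Proof.* By density and Fatou's lemma, we may assume that $u$ is regular. Fix $(t,x)$ and put $f(z)=u(t-|z|,x+z)$. Then $\int|\nabla f|^2$ is the energy flux through the backward light cone. The energy identity bounds it by
$$\|u\|_X^2+2\int|\Box u||\partial_tu|\,dy\le3\|u\|_X^2 .$$
Since $f$ tends to zero at infinity, the Hardy and Sobolev inequalities give
$$4\pi E(|u|^4)(t,x)=\int\frac{|f|^4}{|z|}\,dz\le\big\|f/|z|\big\|_2\|f\|_6^3\le C\|u\|_X^4 .$$
This controls the part of the integral (2) where $\langle s\rangle\ge\langle t\rangle/2$.

On the remaining part, $t-s\ge\langle t\rangle/2$. By (4), its contribution is at most
$$C\|u\|_X^4\langle t\rangle^{-1}\int_{|s|\le\langle t\rangle}\langle s\rangle^{-\alpha}ds\le C_\alpha\|u\|_X^4\langle t\rangle^{-\alpha}. \qquad ∎$$

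**Lemma 7.** *Let $u\in X$, $M>0$ and $0\le\alpha<1$. There are $\delta,C>0$ such that, whenever $\|\tilde u-u\|_X<\delta$ and $V=M(|u|^4+|\tilde u|^4)$,*
$$\sum_{n\ge0}T_V^n\langle t\rangle^{-\alpha}\le C\langle t\rangle^{-\alpha},\qquad \sum_{n\ge0}\widetilde T_V^n\langle t\rangle^{-\alpha}\le C\langle t\rangle^{-\alpha}.$$

*Proof.* By time reversal it suffices to treat $T_V$. Choose a regular $z$ with $\|u-z\|_X<\delta$. Then $V\le V_0+V_1$, where
$$V_0=16M|z|^4,\qquad V_1=8M(|u-z|^4+|\tilde u-z|^4).$$
If $\delta$ is small in terms of $M$ and $\alpha$, Lemma 6 gives $T_{V_1}\langle t\rangle^{-\alpha}\le\frac14\langle t\rangle^{-\alpha}$.

By the decay of $z$ and (4),
$$I_{V_0}(s)\le C\min\{(t-s)\langle s\rangle^{-4},(t-s)^{-1}\}\le C_z\langle t\rangle^{-\alpha}\langle s\rangle^{2\alpha-2}.$$
For the last step, bound the minimum by $\langle s\rangle^{-2}$ if $\langle s\rangle\ge\langle t\rangle/2$, and by $(t-s)^{-\alpha}\langle s\rangle^{2\alpha-2}$ otherwise.

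The function $k(s)=C_z\langle s\rangle^{\alpha-2}$ is integrable. Hence $\mu(t)=\exp(4\int_{-\infty}^tk)$ is increasing, bounded and at least $1$. We obtain
$$T_V(\mu\langle t\rangle^{-\alpha})\le\langle t\rangle^{-\alpha}\int_{-\infty}^tk\mu\,ds+\tfrac14\mu\langle t\rangle^{-\alpha}\le\tfrac12\mu\langle t\rangle^{-\alpha}.$$
Now sum the geometric series. ∎

Suppose in addition that $\tilde u=\tilde\varphi+EF(\tilde u)$, with $F$ admissible with constant $M$. Then $|\tilde u|\le|\tilde\varphi|+T_V|\tilde u|$. Lemmas 4 and 7 give
$$|\tilde\varphi|\le B\langle t\rangle^{-3/4}\quad\Longrightarrow\quad|\tilde u|\le CB\langle t\rangle^{-3/4}, \tag{8}$$
uniformly for $\tilde u$ near $u$ in $X$. This includes the case $\tilde u=u$.

## 4. Proof of Theorem 1

Fix $\varphi_0\in U\cap\mathcal P$, and let $u_1,u_2$ be the corresponding solutions for $F_1,F_2$. They are bounded by (8). Define
$$\Gamma(y,a)=\big[F_1(y,u_1(y)+a)-F_1(y,u_1(y))\big]-\big[F_2(y,u_2(y)+a)-F_2(y,u_2(y))\big].$$
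Then $\Gamma(y,0)=0$, and $\Gamma$ is locally Lipschitz in $a$, uniformly in $y$.

We first show that $\Gamma(y_0,\cdot)$ is a polynomial of degree at most three at each Lebesgue point $y_0$ of $\Gamma$. Translate coordinates so that $y_0=0$, and write $G=\Gamma(0,\cdot)$.

### 4.1. Localisation

For $h\in\mathcal P$ set
$$A_h(T)=\int|h(T,x)|\big(\langle T\rangle^{-1}+|x|^{-1}\big)dx,\qquad A(h)=\limsup_{|T|\to\infty}A_h(T).$$
By (W1), $A_h$ is bounded. The functional $A$ is a seminorm.

**Proposition 8.** *Let $v\in\mathcal P$ satisfy $P_\Omega v=v$, and let $B>0$. There is a constant $C$ such that every $h\in\mathcal P$ with $|h|\le B$ and $|h||v|\in L^1(\mathbb R^4)$ satisfies*
$$\Big|\int G(h)\cdot v\,dy\Big|\le C\,A(h).$$

*Proof.* In this proof, constants $C$ are independent of $h$ and $\lambda$. How small $\lambda$ must be may depend on $h$.

Put $h_\lambda=h(\cdot/\lambda)$ and $v_\lambda=v(\cdot/\lambda)$. Since $\|h_\lambda\|=\lambda^{1/2}\|h\|$, we have $\varphi_0+h_\lambda\in U$ for small $\lambda$. The corresponding solutions $u_j^\lambda$ tend to $u_j$ in $X$.

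We can write $v_\lambda=\partial_t\psi$ with $\psi\in\mathcal P$ and $P_\Omega\psi=\psi$. Apply (3) and the hypothesis of the theorem at $\varphi_0+h_\lambda$ and at $\varphi_0$, and subtract. This gives
$$\Big|\int\Gamma(y,h_\lambda)\cdot v_\lambda\,dy\Big|\le\mathcal E_1+\mathcal E_2,\qquad \mathcal E_j=\int|F_j(u_j^\lambda)-F_j(u_j+h_\lambda)||v_\lambda|\,dy .$$
The left side divided by $\lambda^4$ tends to $|\int G(h)\cdot v|$, by (7) and domination by $C|h||v|$. It remains to show that $\limsup\lambda^{-4}\mathcal E_j\le CA(h)$. We drop the index $j$.

By (W1), $|h_\lambda|\le\min\{B,C_h\lambda/|t|\}$, which is at most $2B\langle t\rangle^{-3/4}$ for small $\lambda$. So (8) gives
$$|u|+|u^\lambda|+|h_\lambda|\le C\langle t\rangle^{-3/4},\qquad V:=M(|u|^4+|u^\lambda|^4)\le C\langle t\rangle^{-3}.$$
By (6) and Lemma 4,
$$|u^\lambda-u-h_\lambda|\le T_V|u^\lambda-u|\le\sum_{n\ge1}T_V^n|h_\lambda| .$$
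Using (1) and Tonelli's theorem, we deduce that
$$\mathcal E\le C\int V|h_\lambda|\,z\,dy,\qquad z=\sum_{n\ge0}\widetilde T_V^{\,n}E^*\big(\langle t\rangle^{-3}|v_\lambda|\big). \tag{9}$$

To estimate $z$, recall that for a radial function $g$,
$$\frac1{4\pi\tau}\int_{|x'-x|=\tau}g(|x'|)\,dS=\frac1{2|x|}\int_{||x|-\tau|}^{|x|+\tau}g(\rho)\rho\,d\rho. \tag{10}$$
By (W1), $|v_\lambda|\le C\lambda|x|^{-1}\langle(|t|-|x|)/\lambda\rangle^{-2}$. Therefore (10) gives
$$E^*(\langle t\rangle^{-3}|v_\lambda|)\le C\lambda^2|x|^{-1}.$$
For $g(\rho)=1/\rho$, the right side of (10) is at most $1$. Hence $\widetilde T_V(|x|^{-1})\le C$. Lemma 7 with $\alpha=0$ now yields
$$z\le C\lambda^2(1+|x|^{-1}).$$

Insert this in (9) and rescale $x$. Since $\lambda\le\langle t\rangle/\langle t/\lambda\rangle$ for $\lambda\le1$,
$$\lambda^{-4}\mathcal E\le C\iint\langle t\rangle^{-3}|h(t/\lambda,x)|(\lambda+|x|^{-1})\,dx\,dt\le C\int\langle t\rangle^{-2}A_h(t/\lambda)\,dt .$$
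As $A_h$ is bounded, the reverse Fatou lemma completes the proof. ∎

### 4.2. Two crossing wave trains

We next construct waves of fixed amplitude for which $A(h)$ is arbitrarily small.

**Proposition 9.** *$G$ is a polynomial of degree at most three.*

*Proof.* **Step 1: the waves.** Choose distinct directions $\omega_0\in\Omega$ and $\omega_1,\omega_2\in\mathbb S^2$. Choose an open cap $\Omega_0\subset\Omega$ about $\omega_0$ whose closure avoids $\omega_1$ and $\omega_2$. Let $v=\operatorname{Re}W[m]\in\mathcal P$, with $m$ supported in the cone over $\Omega_0$.

Let $\beta(x)=\int e^{ix\cdot\xi}m_0(\xi)\,d\xi$ be real and scalar, with $m_0\in C_c^\infty$. For $j=1,2$, let $\Theta_j(\theta)=\operatorname{Re}\sum_{n\ge1}c_{j,n}e^{in\theta}$ be an $\mathbb R^N$-valued trigonometric polynomial of mean zero. For large $\kappa$, put
$$h_j^\kappa=\operatorname{Re}\sum_nc_{j,n}W[m_0(\cdot-n\kappa\omega_j)]\in\mathcal P .$$
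These waves are bounded uniformly in $\kappa$. They have three further properties.

(i) Locally uniformly in $y$,
$$h_j^\kappa(y)=\beta(x-t\omega_j)\,\Theta_j\big(\kappa(x\cdot\omega_j-t)\big)+O(\kappa^{-1}).$$
This holds because $|\kappa\omega+\xi|=\kappa+\omega\cdot\xi+O(\kappa^{-1})$ for bounded $\xi$.

(ii) $|h_j^\kappa||v|\le C\langle y\rangle^{-5}$, uniformly in large $\kappa$. Indeed, the frequency directions $\theta$ of $v$ and $\theta'$ of $h_j^\kappa$ are uniformly separated, so $|x-t\theta|+|x-t\theta'|\ge c|y|$. At each $y$, (W3) therefore applies to one of the two factors, and the other is bounded.

(iii) $A(h_j^\kappa)=O(\kappa^{-1})$. Indeed, (W1), (W2) and dominated convergence give, for any $m'\in C_c^\infty(\mathbb R^3\setminus 0)$,
$$A(W[m'])=4\pi\int_{\mathbb S^2}\int_{\mathbb R}\Big|\int_0^\infty e^{is\rho}m'(\rho\theta)\rho\,d\rho\Big|\,ds\,d\theta .$$
For $m'=m_0(\cdot-n\kappa\omega_j)$, only a cap of area $O(\kappa^{-2})$ contributes. On that cap, $\rho\mapsto\rho\,m'(\rho\theta)$ has support of bounded length and $C^2$ norm $O(\kappa)$. So the integral in $s$ is $O(\kappa)$.

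**Step 2: averaging.** Apply Proposition 8 to $h_1^\kappa+h_2^\kappa$, to $h_1^\kappa$ and to $h_2^\kappa$. By (iii),
$$\int\big[G(h_1^\kappa+h_2^\kappa)-G(h_1^\kappa)-G(h_2^\kappa)\big]\cdot v\,dy\to0 .$$
For $s_1,s_2\in\mathbb R$, let $Q(s_1,s_2)$ be the mean over $(\theta_1,\theta_2)\in[0,2\pi]^2$ of
$$G\big(s_1\Theta_1(\theta_1)+s_2\Theta_2(\theta_2)\big)-G\big(s_1\Theta_1(\theta_1)\big)-G\big(s_2\Theta_2(\theta_2)\big).$$
On bounded sets, $|Q(s_1,s_2)|\le C\min(|s_1|,|s_2|)$. Since $\omega_1\ne\omega_2$, the function
$$q(y)=Q\big(\beta(x-t\omega_1),\beta(x-t\omega_2)\big)$$
decays rapidly on $\mathbb R^4$.

The two linear forms $x\cdot\omega_j-t$ are independent. Approximate uniformly by trigonometric polynomials in $(\theta_1,\theta_2)$ and apply the Riemann–Lebesgue lemma. Together with (i), this shows that the bracket above converges weakly to $q$ on bounded sets. The tails are controlled by (ii). Hence $\int q\cdot v\,dy=0$.

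Since $m$ is arbitrary, $\int q(y)e^{i(x\cdot\xi-t|\xi|)}dy=0$ for all $\xi$ in the cone over $\Omega_0$. Letting $\xi\to0$ gives
$$\int Q\big(\beta(x-t\omega_1),\beta(x-t\omega_2)\big)\,dy=0. \tag{11}$$

By density in the Schwartz topology and dominated convergence, (11) holds for every real Schwartz function $\beta$. Now let $\beta\in C_c^\infty(\{|x|<2\})$ converge boundedly and pointwise to the indicator of the unit ball. Since $Q(s,0)=Q(0,s)=0$, the integral tends to $Q(1,1)$ times the volume of the intersection of two tubes. This volume is finite and positive. Thus $Q(1,1)=0$.

**Step 3: the functional equation.** Taking Fejér means, we see that $Q(1,1)=0$ for all bounded measurable $\Theta_1,\Theta_2$ of mean zero. Let $\Theta_2$ take the values $\pm b$, each on half of the circle, and put
$$G_b(a)=\tfrac12\big(G(a+b)+G(a-b)\big)-G(a).$$
Then the mean of $G_b(\Theta_1)$ equals $G_b(0)$ for every such $\Theta_1$.

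Given $a,a'\in\mathbb R^N$, put $c=(a+a')/2$ and compare two choices of $\Theta_1$:

- the values $a,a',-c$ with weights $\frac14,\frac14,\frac12$;
- the values $c,-c$ with weights $\frac12,\frac12$.

We obtain $G_b(c)=\frac12(G_b(a)+G_b(a'))$. So the continuous function $G_b$ is affine.

As $\epsilon\to0$, $2\epsilon^{-2}G_{\epsilon b}\to(b\cdot\nabla)^2G$ in distributions. Hence $\partial_i\partial_l(b\cdot\nabla)^2G=0$ for all $i,l,b$. By polarisation, all fourth derivatives of $G$ vanish. ∎

### 4.3. The two background solutions coincide

Put $w=u_1-u_2$. By Proposition 9, for almost every $y$ the function
$$p_y(a):=F_1(y,w(y)+a)-F_2(y,a)=\Gamma(y,a-u_2(y))+F_1(y,u_1(y))-F_2(y,u_2(y))$$
is a polynomial in $a$ of degree at most three.

Let $\rho>|w(y)|$. By (1), $|p_y|\le C\rho^5$ on the ball $|a|\le\rho$. Scaling and the equivalence of norms on cubic polynomials give $|p_y(a)|\le C\rho^5(1+|a|/\rho)^3$ for all $a$. Letting $\rho\downarrow|w(y)|$, we get
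$$|p_y(a)|\le C|w(y)|^2\big(|w(y)|+|a|\big)^3. \tag{12}$$

Now $w=E\big(F_1(u_1)-F_2(u_2)\big)$, and $F_1(u_1)-F_2(u_2)=p_y(u_2)$. So (12) gives
$$|w|\le T_V|w|,\qquad V=C(|u_1|+|u_2|)^4 .$$
Lemma 4 forces $w=0$. Then (12) gives $p_y=0$, that is, $F_1(y,\cdot)=F_2(y,\cdot)$ for almost every $y$. This proves Theorem 1. ∎

## 5. Proof of Theorem 2

Note that $0\le\Phi\le1$. The following identity removes the need for deconvolution.

**Lemma 10.** *If $G:[0,1]\to\mathbb R$ is continuous and $|G(s)|\le Cs^5$, then*
$$\int_{\mathbb R^{1+3}}G(\Phi)\,\partial_t\Psi\,dy=G(1).$$

*Proof.* Put $p=t-r$ and $q=t+r$. On the region $p<q$,
$$dy=\frac\pi2(q-p)^2\,dp\,dq,\qquad\Phi=\frac{|[p,q]\cap[0,1]|}{q-p},\qquad\partial_t\Psi=\frac{\gamma(q)-\gamma(p)}{q-p}.$$
Extend $\Phi$ symmetrically in $(p,q)$. The integral then equals
$$\frac\pi2\int_0^\infty\gamma(q)R(q)\,dq,\qquad R(q)=\int_{\mathbb R}G(\Phi(p,q))(q-p)\,dp .$$
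The computations below, carried out with absolute values, justify this use of Fubini's theorem. Let $J=\int_0^1G(s)s^{-3}ds$.

Suppose $0<q<1$. On the ranges $p<0$, $0<p<1$ and $p>1$, the function $\Phi$ equals $q/(q-p)$, $1$ and $(1-q)/(p-q)$ respectively. Substituting $s=\Phi$ on the two outer ranges gives
$$R(q)=q^2J+(q-\tfrac12)G(1)-(1-q)^2J=(q-\tfrac12)\big(G(1)+2J\big).$$
Therefore
$$6\int_0^1(2q-1)R(q)\,dq=G(1)+2J .$$

Suppose $q>1$. On the same three ranges, $\Phi$ equals $1/(q-p)$, $(1-p)/(q-p)$ and $0$. Hence
$$R(q)=\int_0^{1/q}G(s)\Big(\frac1{s^3}+\frac{(q-1)^2}{(1-s)^3}\Big)ds .$$
We have $\int_1^{1/s}q^{-4}dq=(1-s^3)/3$ and $\int_1^{1/s}(q-1)^2q^{-4}dq=(1-s)^3/3$. Therefore
$$6\int_1^\infty q^{-4}R(q)\,dq=2\int_0^1G(s)\Big(\frac{1-s^3}{s^3}+1\Big)ds=2J .$$

By the definition of $\gamma$, the integral equals $(G(1)+2J)-2J=G(1)$. ∎

*Proof of Theorem 2(a).* We may assume $|e|=1$. Let $L_\lambda(F)$ denote the expression under the limit, and define
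$$B_\lambda(F)=\sigma^{-1}\int e\cdot F\big(y_0+\lambda y,a\Phi(y)\big)\,\partial_tP_\Omega\Psi(y)\,dy .$$
A radial wave has a radial amplitude $m$. Hence $(\chi,P_\Omega\Psi)_H=\sigma(\chi,\Psi)_H$ for every radial scalar wave $\chi$. In particular $\|P_\Omega\Psi\|=\sqrt\sigma\|\Psi\|$.

By (3) and scaling, $B_\lambda(F)=\sigma^{-1}\lambda^{-3}(KF(a\Phi_\lambda),eP_\Omega\Psi_\lambda)_H$. Also $\|a\Phi_\lambda\|=|a|(2\pi\lambda)^{1/2}$. When this is at most $\eta(M)$, (5) gives
$$|L_\lambda(F)-B_\lambda(F)|\le C\sigma^{-1/2}M^2|a|^9\lambda^2. \tag{13}$$

The function $\Phi^5|\partial_tP_\Omega\Psi|$ is integrable, because $\Phi\in Y$. Let $\chi=K\big(e\cdot F(y_0,a\Phi)\big)$, which is a radial wave. By (7), dominated convergence, (3) and Lemma 10,
$$\lim_{\lambda\downarrow0}B_\lambda(F)=\sigma^{-1}(\chi,P_\Omega\Psi)_H=(\chi,\Psi)_H=e\cdot F(y_0,a). \tag{14}$$
Together, (13) and (14) prove (a). ∎

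*Proof of Theorem 2(b).* Call the supremum $d$. At a common Lebesgue point $y_0$ of $F_1$ and $F_2$, part (a) gives, for $|e|=1$,
$$|e\cdot(F_1-F_2)(y_0,a)|\le\limsup_{\lambda\downarrow0}\frac{d\,\|a\Phi_\lambda\|^5\|P_\Omega\Psi_\lambda\|}{\sigma\lambda^3}=(2\pi)^{5/2}\|\Psi\|\,\sigma^{-1/2}d\,|a|^5 .$$
This is the lower bound.

For the upper bound, let $u_1,u_2$ be the solutions with incoming wave $\varphi$, and put $g=F_1(u_1)-F_2(u_2)$. Then $\|u_1-u_2\|_Y\le C_0\|g\|_{L^1L^2}$. By (1) and (5),
$$\|g\|_{L^1L^2}\le C\|F_1-F_2\|_*\|\varphi\|^5+CM\|\varphi\|^4\|g\|_{L^1L^2}.$$
After decreasing $\eta(M)$, we can absorb the last term. Since $S_{F_1}\varphi-S_{F_2}\varphi=Kg$, (3) completes the proof. ∎

## 6. Proof of Theorem 3

**Lemma 11.** *For $\zeta\in H$ and $L>0$,*
$$\sup_{\|u\|_X\le L}\int_{t>T}|u|^5|\partial_t\zeta|\,dy\to0\qquad\text{as }T\to\infty .$$

*Proof.* The integral is at most $CL^5\|\zeta\|$, so we may assume $\zeta\in\mathcal P$. Put $v=|\partial_t\zeta|$. By (W1) and (4), $\int|u|^4v\,dx\le C\langle t\rangle^{-1}L^4$. Hence
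$$\int|u|^5v\,dx\le\Big(\int|u|^4v\,dx\Big)^{5/6}\Big(\int|u|^{10}v\,dx\Big)^{1/6}\le C\langle t\rangle^{-1}L^{10/3}\|u(t)\|_{10}^{5/3}.$$
Hölder's inequality in time bounds the integral over $t>T$ by $CL^5T^{-1/3}$. ∎

**The exceptional sets.** Fix a countable base of open caps in $\mathbb S^2$. Choose a cap $\Omega$ in this base, points $x_0\in\mathbb Q^3$ and $a\in\mathbb Q^N$, a coordinate vector $e$, and an integer $n\ge1$. Define $\Phi_\lambda,\Psi_\lambda,L_\lambda,B_\lambda$ as before, with $y_0=(0,x_0)$.

Let $Z=Z(\Omega,x_0,a,e,n)$ be the set of $\varphi\in H$ for which there are time-independent $F_1,F_2$, admissible with constant $n$, such that:

1. $\varphi\in D_{F_1}\cap D_{F_2}$, and both solutions have $X$-norm at most $n$;
2. $P_\Omega S_{F_1}\varphi=P_\Omega S_{F_2}\varphi$;
3. $|B_\lambda(F_1)-B_\lambda(F_2)|\ge1/n$ for all $0<\lambda\le1/n$.

The set $Z$ is invariant under time translations, because the $F_j$ are time-independent.

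**Each $Z$ is nowhere dense.** Suppose instead that $Z$ is dense in a ball with centre $\varphi_*$ and radius $\delta$. Fix $\lambda\le1/n$ so small that $\|a\Phi_\lambda\|<\min\{\delta,\eta(n)\}$, and so small that the right side of (13), with $M=n$, is at most $1/(4n)$.

For every integer $k$, the wave $\varphi_*+a\Phi_\lambda(t+k,x)$ lies in the ball. Approximate it by an element of $Z$ and translate in time. This produces $\varphi_k\in Z$ with
$$\|\varphi_k-a\Phi_\lambda-\varphi_*(t-k,x)\|\to0\qquad(k\to\infty).$$
Since $\|\varphi_*\|_{Y(-\infty,-k/2)}\to0$, it follows that $\|\varphi_k-a\Phi_\lambda\|_{Y(-\infty,k/2)}\to0$.

Let $F_{1,k},F_{2,k}$ be nonlinearities satisfying conditions 1–3 for $\varphi_k$. Let $u_{j,k}$ and $b_{j,k}$ be the solutions for $F_{j,k}$ with incoming waves $\varphi_k$ and $a\Phi_\lambda$ respectively. Both families are bounded in $X$. By (6) and Lemma 4,
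$$\|u_{j,k}-b_{j,k}\|_{Y(-\infty,k/2)}\to0 .$$

Put $\zeta=\sigma^{-1}\lambda^{-3}eP_\Omega\Psi_\lambda$. Use (1) on $t<k/2$ and Lemma 11 on $t>k/2$. This gives
$$\int F_{j,k}(u_{j,k})\cdot\partial_t\zeta\,dy=\int F_{j,k}(b_{j,k})\cdot\partial_t\zeta\,dy+o(1)=L_\lambda(F_{j,k})+o(1).$$
By (3) and condition 2, the left side is the same for $j=1$ and $j=2$. So (13) yields
$$|B_\lambda(F_{1,k})-B_\lambda(F_{2,k})|\le\frac1{2n}+o(1).$$
This contradicts condition 3.

**Conclusion.** Let $\mathcal G$ be the complement of the union of the closures of these countably many sets $Z$. By Baire's theorem, $\mathcal G$ is a dense $G_\delta$.

Let $\varphi\in\mathcal G$ and $F_1,F_2$ be as in the theorem, with associated open sets $O_1,O_2$. Shrink the aperture to a cap $\Omega$ in the base. For each rational $x_0\in O_1\cap O_2$, the point $(0,x_0)$ is a Lebesgue point of both nonlinearities.

Suppose $e\cdot(F_1-F_2)(x_0,a)\ne0$ for some rational $a$ and some coordinate vector $e$. Then (14) shows that $\varphi\in Z(\Omega,x_0,a,e,n)$ for all large $n$, which is impossible. By continuity, $F_1=F_2$ on $(O_1\cap O_2)\times\mathbb R^N$.

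For the radial statement, run the same argument in the closed subspace of radial waves, using only $x_0=0$. All the waves constructed above are then radial. ∎

**Remark (limits of Theorem 3).** The set $\mathcal G$ cannot be replaced by all nonzero waves. If $\varphi\in\mathcal P\cap D_F$, then $u$ is bounded by (8), and $F$ can be changed for $|a|>\sup|u|$ without changing $S_F\varphi$.

Nor can $\mathcal C$ be replaced by all admissible nonlinearities. Given finitely many solutions $u_1,\dots,u_k$ and a vector $e\neq0$, the admissible nonlinearity
$$F(y,a)+|a|^4\operatorname{dist}\big(a,\{0,u_1(y),\dots,u_k(y)\}\big)\,e$$
differs from $F$ and has the same $k$ solutions.
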